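\documentclass[showpacs,preprintnumbers,amsmath,aps,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{On the Exact Relation between Deformed Phase Space Black Holes and the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noncommuting momenta are known to imitate a cosmological constant at late times in some cosmological models, and at lowest order in the entropy of the Schwarzschild black hole. We show that the relation becomes exact when the deformation involves the local Lorentz frame. For the black hole, a constant bracket between the momenta of the volume and of the frame gives the Schwarzschild--de Sitter metric with $\Lambda=\eta^2$, for every mass and to all orders. The temperature follows from the removal of the conical singularity, and the entropy is obtained in closed form. We then drop all symmetry assumptions. A deformation of the tetrad phase space by a constant bivector $\eta_{IJ}$ turns vacuum gravity into general relativity with $\Lambda=-\frac12\eta_{IJ}\eta^{IJ}$. Finally, we classify the local deformations of the momentum algebra that keep the constraints first class, and prove that each of them is exactly a cosmological constant.
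\end{abstract}
\keywords{black hole entropy; deformed phase space; cosmological constant; tetrad gravity}
\maketitle

\section{Introduction}

The origin of the cosmological constant $\Lambda$ is still unknown. Quantum field theory suggests a vacuum energy enormously larger than the observed one \cite{weinberg}, and this has encouraged the search for mechanisms that produce $\Lambda$ without placing it in the Hamiltonian. One proposal is that $\Lambda$ reflects a deformation of the phase space of gravity.

The proposal has its roots in noncommutative space-time \cite{snyder}. Since noncommutative theories of gravity are hard to solve, the authors of \cite{ncqc} deformed the minisuperspace variables instead. When the momenta are also deformed, with a parameter $\eta$, several cosmological models approach a de Sitter expansion with $\Lambda\propto\eta^2$ \cite{vakili,perez,maleko,kk}. In these works $\Lambda$ is read off from the scale factor at late times.

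The same method applies to black holes, because the Schwarzschild interior is a Kantowski--Sachs (KS) cosmology \cite{ncbh,bastos}. Crespo-Hern\'andez, Mena-Barboza and Sabido \cite{cms} computed the entropy of the deformed black hole with the Feynman--Hibbs procedure. Comparing it at lowest order with the entropy of Schwarzschild--de Sitter, they found $\Lambda\sim\eta^2/m^2$, a relation that depends on the mass $m$. They left two questions open: whether the temperature comes from the removal of a conical singularity, and whether the deformation parameter can replace $\Lambda$ in general. Later work has treated connection variables \cite{schneider} and the deformed area spectrum \cite{cms2}. A recent reconstruction of the deformed interior gave a metric that its authors could not interpret as a black hole \cite{lopez}. To our knowledge, no exact equivalence with $\Lambda$ has been obtained in four dimensions.

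Our goal is to construct a deformation for which both questions have an affirmative answer. The missing ingredient is the orientation of the local Lorentz frame, which is absent from the metric variables. A deformation of the momenta acts as a magnetic field on configuration space. It adds to the Hamiltonian a term linear in the momenta and a term quadratic in $\eta$, and it is the linear term that spoils the comparison with $\Lambda$. If the field is chosen so that its Larmor precession is a rotation of the frame, the linear term is a gauge generator and only the quadratic one is physical. We obtain in this way
\begin{equation}
\Lambda=-\tfrac12\,\eta_{IJ}\eta^{IJ}
\label{main}
\end{equation}
in the full theory, and $\Lambda=\eta^2$ for the black hole. We also prove the converse: a consistent local deformation of the momenta can produce nothing but a cosmological constant.

Several ingredients come from earlier work. The mechanical idea is Larmor's theorem, or equivalently the amended potential of reduction at nonzero momentum \cite{marsden}, and the magnetic reading of the deformation is used in \cite{perez}. The closest precedent is in three dimensions, where shifting the connection by the triad gives a noncommuting connection and changes $\Lambda$ \cite{mb,bonzom,noui}. That shift uses the invariant tensor $\epsilon_{IJK}$, which is not available in four dimensions. Terms quadratic in torsion have been proposed as a source of $\Lambda$, with fermion condensates \cite{poplawski} or with an external torsion field \cite{ivanov}. Here no field is added to the theory. The undeformed canonical analysis follows the method of \cite{peldan,montesinos}.

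In Section \ref{s2} we construct the deformed black hole, calculate its thermodynamics and show that the deformation is unique. In Section \ref{s3} we derive Eq.~(\ref{main}) and its converse without assuming any symmetry. Section \ref{s4} contains our conclusions. We use Planck units and signature $(-+++)$, and we omit the overall factor $1/16\pi$ of the action.

\section{Deformed Black Hole Model with a Lorentz Frame}\label{s2}

We describe the interior of the black hole by the KS metric in Misner's variables,
\begin{equation}
ds^2=-N^2dt^2+a^2dr^2+b^2\left(d\vartheta^2+\sin^2\vartheta\,d\phi^2\right),\qquad
a=e^{\sqrt3\gamma},\quad b=e^{-\sqrt3(\gamma+\Omega)},
\label{ks}
\end{equation}
and write $V=ab^2$ for the volume density. The symmetry allows the frame to be boosted in the radial direction with an arbitrary rapidity $\chi(t)$,
\begin{equation}
e^0=N\cosh\chi\,dt+a\sinh\chi\,dr,\quad
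e^1=N\sinh\chi\,dt+a\cosh\chi\,dr,\quad
e^2=b\,d\vartheta,\quad e^3=b\sin\vartheta\,d\phi .
\label{frame}
\end{equation}
We keep $\chi$ as a canonical variable. The first order action with no cosmological term then gives the two constraints
\begin{equation}
H=\frac{P_\gamma^2-P_\Omega^2+3P_\chi^2}{24V}-2a\approx0,\qquad P_\chi\approx0 .
\label{hks}
\end{equation}
They are a special case of Eq.~(\ref{ham}), which is derived in the next section. The range of $r$ is chosen so that the action has unit prefactor. The second constraint is the Gauss constraint, and states that $\chi$ is pure gauge. For $P_\chi=0$, the constraint $-24VH$ is the one quantized in \cite{ncbh,cms}.

We leave the coordinates undeformed and shift one momentum,
\begin{equation}
\hat P_\Omega=P_\Omega,\qquad \hat P_\gamma=P_\gamma,\qquad \hat P_\chi=P_\chi+4\eta V,
\label{shift}
\end{equation}
where $\eta$ is a constant with dimensions of inverse length. If $(V,\gamma,\chi)$ are used as coordinates, the only new bracket is constant,
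\begin{equation}
\{\hat P_\chi,\hat P_V\}=4\eta .
\label{alg}
\end{equation}
This is the momentum deformation of scalar field cosmology \cite{perez}, with $\chi$ in the place of the scalar field. Indeed, the variables used there have the form $x\propto\sqrt V\sinh k\chi$, $y\propto\sqrt V\cosh k\chi$ with $k$ constant, so $dx\wedge dy$ is a constant multiple of $dV\wedge d\chi$. Both $P_\chi$ and $V$ scale linearly with the length of the coordinate cell, so $\eta$ does not depend on that length.

As usual, the deformed Hamiltonian $\hat H$ is the original function evaluated on the deformed variables. The Gauss constraint remains the generator of changes of $\chi$, which is $P_\chi=\hat P_\chi-4\eta V$. Imposing $\hat P_\chi\approx0$ instead would overdetermine the system, since its conservation would freeze the volume. Substituting Eq.~(\ref{shift}) in Eq.~(\ref{hks}), we get
\begin{equation}
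\hat H=H+\eta P_\chi+2\eta^2V .
\label{hhat}
\end{equation}
The two constraints commute. The term $\eta P_\chi$ boosts the frame at the rate $\eta$ per unit proper time and has no effect on the metric. In \cite{perez} the corresponding term multiplies the physical momentum of the scalar field, and therefore cannot be removed.

To solve the model we impose $P_\chi=0$, eliminate the other momenta, and define $v=a^2b$ and $n=Na$. The Lagrangian becomes
\begin{equation}
L=-\frac{2}{n}\,\dot b\,\dot v+2n\left(1-\eta^2b^2\right).
\label{lag}
\end{equation}
Variation of $v$ shows that $\dot b/n$ is constant, and variation of $n$ gives
\begin{equation}
\dot b\,\dot v=-n^2\left(1-\eta^2b^2\right).
\end{equation}
If $\dot b=0$, then $b=1/|\eta|$, and in the gauge $n=1$ the remaining equation is $\ddot v=2\eta^2b$. This is the Nariai solution. Otherwise we take $t=b$. Then $n$ is constant and $v=n^2(2m-t+\eta^2t^3/3)$, where $m$ is an integration constant. The equation for $b$ follows from the other two. We absorb $n$ by rescaling $r$ and interchange $t\leftrightarrow r$, with the result
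\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\left(d\vartheta^2+\sin^2\vartheta\,d\phi^2\right),\qquad
f=1-\frac{2m}{r}-\frac{\eta^2r^2}{3}.
\label{sds}
\end{equation}
The deformed black hole is therefore exactly Schwarzschild--de Sitter, with
\begin{equation}
\Lambda=\eta^2
\label{lam}
\end{equation}
for every $m$. The KS model covers the regions where $f<0$. We will see in Section \ref{s3} that the static region solves the deformed equations as well.

The identification also holds for the Wheeler--DeWitt equation. With the factor ordering of \cite{cms}, the deformed constraints are $\partial_\chi\psi=0$ and
\begin{equation}
\left[-\partial_\Omega^2+\partial_\gamma^2+48e^{-2\sqrt3\Omega}-3\left(-i\partial_\chi+4\eta V\right)^2\right]\psi=0 .
\end{equation}
Since $V$ commutes with $\partial_\chi$, the deformation introduces no ordering ambiguity. The last term reduces to $-48\eta^2V^2\psi$, which is the cosmological term of the commutative KS equation with $\Lambda=\eta^2$.

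Now that we have a metric, the thermodynamics can be obtained geometrically \cite{gh,teitelboim}. For $0<3|\eta|m<1$ the black hole horizon is the smaller positive root of $f$,
\begin{equation}
r_b=\frac{2}{|\eta|}\sin\left[\tfrac13\arcsin\left(3|\eta|m\right)\right].
\end{equation}
Near $r_b$ the radial part of the Euclidean metric is $d\rho^2+\frac14f'(r_b)^2\rho^2dt_E^2$, where $\rho$ is the proper distance. The conical singularity is absent when $t_E$ has period $4\pi/f'(r_b)$, so the temperature is
\begin{equation}
T=\frac{1-\eta^2r_b^2}{4\pi r_b}.
\label{temp}
\end{equation}
From $2m=r_b-\eta^2r_b^3/3$ we have $dm=2\pi r_bT\,dr_b$. Integrating the first law with $S=0$ at $m=0$ gives the entropy of this horizon,
\begin{equation}
S=\pi r_b^2=\frac{4\pi}{\eta^2}\sin^2\left[\tfrac13\arcsin\left(3|\eta|m\right)\right]
=4\pi m^2\left(1+\frac83\eta^2m^2+\frac{112}{9}\eta^4m^4+\cdots\right).
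\label{entropy}
\end{equation}
The entropy found in \cite{cms} is $4\pi m^2(1+\eta_0^2/288+\cdots)$, where $\eta_0$ is the dimensionless parameter in $\{\hat P_\Omega,\hat P_\gamma\}=\eta_0$. It agrees with the first correction in Eq.~(\ref{entropy}) when $\eta_0^2=768\,m^2\eta^2$. This is the relation $\Lambda\sim\eta_0^2/m^2$, with $\eta_0$ standing for the product $m\eta$.

To end this section we show that the choice (\ref{shift}) is forced. Consider any deformation $\hat P_\alpha=P_\alpha+A_\alpha(\Omega,\gamma)$, with $\alpha=\Omega,\gamma,\chi$ and $A_\alpha$ smooth. These shifts realize all the momentum brackets that depend only on the metric variables. Indeed, the Jacobi identity makes such a bracket a closed two-form independent of $\chi$, and this form has a potential independent of $\chi$. Imposing $P_\chi=0$ and eliminating the momenta, we find
\begin{equation}
L=\frac{6V}{N}\left(\dot\gamma^2-\dot\Omega^2\right)-A_\Omega\dot\Omega-A_\gamma\dot\gamma+N\left(2a-\frac{A_\chi^2}{8V}\right).
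\label{laggen}
\end{equation}
The equation for $N$ is
\begin{equation}
\frac{3}{N^2}\left(\dot\Omega^2-\dot\gamma^2\right)+\frac1{b^2}=\frac{A_\chi^2}{16V^2},
\label{rho}
\end{equation}
and its left side is the normal component $G_{\mu\nu}n^\mu n^\nu$ of the Einstein tensor of the metric (\ref{ks}).

Suppose that all the solutions satisfy $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ with the same $\Lambda$. The kinetic term is indefinite, so through every point $(\Omega,\gamma)$ there passes a solution with nonzero velocity. Equation (\ref{rho}) then requires $A_\chi^2=16\Lambda V^2$ everywhere. With this value, Eq.~(\ref{laggen}) is the reduced Einstein Lagrangian with constant $\Lambda$, plus the terms linear in the velocities. An Einstein metric solves the equations of the former, so the force due to the latter must vanish. This means $F\dot\Omega=F\dot\gamma=0$, where $F=\partial_\Omega A_\gamma-\partial_\gamma A_\Omega$, and hence $F=0$. The shifts $A_\Omega$ and $A_\gamma$ are then a gradient and can be removed by a canonical transformation.

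We conclude that {\it all solutions of the deformed model are Einstein metrics with a common $\Lambda$ if and only if the deformation is (\ref{shift}) with $\eta^2=\Lambda$, up to a canonical transformation.} In particular, a deformation of $\{P_\Omega,P_\gamma\}$ alone has $A_\chi=0$. By Eq.~(\ref{rho}), none of its solutions is an Einstein metric with $\Lambda\neq0$. For the bracket used in \cite{cms}, the agreement of the entropies therefore cannot be promoted to an agreement of the metrics.

\section{Deformed Tetrad Phase Space and $\Lambda$}\label{s3}

We now remove the symmetry assumptions. We start from the Einstein--Cartan action with no cosmological term,
\begin{equation}
S_{EC}=\int d^4x\,\sqrt{-g}\;e^\mu_Ie^\nu_J\,F_{\mu\nu}^{IJ},\qquad F=d\omega+\omega\wedge\omega .
\end{equation}
We take closed spacelike slices in order to drop boundary terms. The resulting field equations are local and apply to any slice.

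The configuration variable is the spatial part $e^I_i$ of the tetrad, with a fixed orientation. It determines the metric $q_{ij}=e^I_ie_{jI}$, the vectors $E^i_I=q^{ij}e_{jI}$ and the future unit normal $u^I$, which satisfies $u_Ie^I_i=0$. Writing $e^I_t=Nu^I+N^ie^I_i$, the Lagrangian density is
\begin{equation}
{\cal L}=\Pi^i_{IJ}\left(\dot\omega_i-\pounds_{\vec N}\,\omega_i-D_i\lambda\right)^{IJ}+N\sqrt q\,E^i_IE^j_JF^{IJ}_{ij},
\qquad \Pi^i_{IJ}=-2\sqrt q\,u_{[I}E^i_{J]},
\label{split}
\end{equation}
where $\lambda=\omega_t-N^i\omega_i$ and $D_i$ is the covariant derivative of $\omega_i$.

Let $\nabla_i$ be the derivative built from the Levi-Civita connection of $q_{ij}$ and the connection $\Gamma^{IJ}_i(e)$ for which $\nabla_ie^I_j=0$ \cite{peldan}. It also annihilates $u^I$, and the curvature of $\Gamma$ contracts to the scalar curvature $R$ of $q_{ij}$. We write $\omega_i=\Gamma_i+W_i$ and decompose the eighteen components of $W_i$ as
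\begin{equation}
W_i^{IJ}=K_{ij}\left(u^IE^{jJ}-u^JE^{jI}\right)+C_{ijk}E^{jI}E^{kJ},\qquad
C_{ijk}=\tfrac12\left(\tau_jq_{ik}-\tau_kq_{ij}\right)+\varepsilon_{jkl}Z_i{}^l .
\end{equation}
Here $K_{ij}$ is arbitrary, with trace $K$, and $Z_{ij}$ is symmetric.

Varying $\nabla_iu^I=0$ gives $u_I\delta\Gamma_i^{IJ}=\nabla_i\delta u^J$, so $\Pi^i_{IJ}\delta\Gamma_i^{IJ}$ is a divergence. We also have $e^I_j\delta u_I=-u_I\delta e^I_j$, $e^I_j\delta E^i_I=-E^i_I\delta e^I_j$ and $\delta\sqrt q=\sqrt q\,E^j_I\delta e^I_j$. Using these to evaluate $-W_i^{IJ}\delta\Pi^i_{IJ}$, we find for any variation
\begin{equation}
\int\Pi^i_{IJ}\,\delta\omega_i^{IJ}=\int\pi^j_I\,\delta e^I_j+\delta\!\int\Pi^i_{IJ}W_i^{IJ},\qquad
\pi^j_I=2\sqrt q\left[\left(K_i{}^j-K\delta_i^j\right)E^i_I-\tau^ju_I\right].
\label{pi}
\end{equation}
The twelve momenta $\pi^j_I$ are equivalent to $K_{ij}$ and $\tau_i$. They split into the ADM momentum and the generator of local Lorentz transformations,
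\begin{align}
p^{ij}&=\tfrac12\,\pi^{(i}_Ie_k^Iq^{j)k}=\sqrt q\left(K^{(ij)}-Kq^{ij}\right),\nonumber\\
{\cal G}_{IJ}&=\pi^i_Ie_{iJ}-\pi^i_Je_{iI}=4\sqrt q\left(K_{[ij]}E^i_IE^j_J-u_{[I}\tau_{J]}\right),
\label{pg}
\end{align}
where $\tau_J=\tau_jE^j_J$. Expanding the curvature of $\Gamma+W$ gives
\begin{equation}
E^i_IE^j_JF^{IJ}_{ij}=R+2\nabla_i\tau^i+K^2-K_{ij}K^{ji}-\tau_i\tau^i-C_{jik}C^{ikj},
\label{curv}
\end{equation}
with
\begin{equation}
C_{jik}C^{ikj}=-\tfrac12\tau_i\tau^i+(Z_i{}^i)^2-Z_{ij}Z^{ij}.
\end{equation}

The first term of Eq.~(\ref{split}) contains three variations of $\omega_i$: a time derivative, a Lie derivative and a Lorentz transformation. We apply Eq.~(\ref{pi}) to each of them. The integral of $\Pi^i_{IJ}W_i^{IJ}$ is invariant under the last two and contributes a total derivative to the first. The field $Z_{ij}$ then appears only through a nondegenerate quadratic form, so its own equation sets it to zero. After an integration by parts, the term $N\nabla_i\tau^i$ is linear in ${\cal G}_{IJ}$ with a coefficient independent of the momenta, and we absorb it in $\lambda^{IJ}$. Finally, Eq.~(\ref{pg}) gives
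\begin{equation}
{\cal G}_{IJ}{\cal G}^{IJ}=16\,q\left(K_{[ij]}K^{[ij]}-\tfrac12\tau_i\tau^i\right).
\label{casimir}
\end{equation}
Since $K_{ij}K^{ji}=K_{(ij)}K^{(ij)}-K_{[ij]}K^{[ij]}$, this is precisely the combination of $K_{[ij]}$ and $\tau_i$ that remains in Eq.~(\ref{curv}). The action is therefore
\begin{equation}
S_{EC}=\int dt\,d^3x\left[\pi^i_I\left(\dot e^I_i-\pounds_{\vec N}\,e^I_i\right)+\tfrac12\lambda^{IJ}{\cal G}_{IJ}-NH\right],
\label{action}
\end{equation}
with
\begin{equation}
H=\frac{Q(p)}{\sqrt q}-\sqrt q\,R-\frac{{\cal G}_{IJ}{\cal G}^{IJ}}{16\sqrt q},\qquad
Q(p)=p^{ij}p_{ij}-\tfrac12\left(p^i{}_i\right)^2 .
\label{ham}
\end{equation}
The first two terms of $H$ are the ADM constraint. The third has no effect in the undeformed theory, but the action supplies it with a definite coefficient, and we keep it. A cosmological constant would add $2\Lambda\sqrt q$ to $H$. For any $\Lambda$ the constraints are first class, and solving ${\cal G}_{IJ}=0$ gives the ADM action with that $\Lambda$ \cite{montesinos,montesinos2}.

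For the frame (\ref{frame}) the vector $\tau^i$ is radial, $K_{[ij]}=0$ and $P_\chi=2Va\tau^r$. Dropping the factor $\sin\vartheta$ in the densities, we have ${\cal G}_{IJ}{\cal G}^{IJ}=-2P_\chi^2$, and Eq.~(\ref{ham}) becomes Eq.~(\ref{hks}).

We now deform the momenta. We call a deformation {\it local} if the $e^I_i$ commute, their brackets with the momenta are canonical, and
\begin{equation}
\{\hat\pi^i_I(x),\hat\pi^j_J(y)\}=B^{ij}_{IJ}\big(e(x)\big)\,\delta^3(x,y),
\label{B}
\end{equation}
where $B$ is a smooth function of $e^I_i$ that transforms as a tensor density of weight one under spatial coordinate changes. We assume nothing about its behavior under Lorentz transformations.

A shift $\hat\pi^i_I=\pi^i_I+A^i_I(e)$ by a vector density of weight one gives such an algebra, with
\begin{equation}
B^{ij}_{IJ}=\frac{\partial A^i_I}{\partial e^J_j}-\frac{\partial A^j_J}{\partial e^I_i},\qquad
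B^{ij}_{IJ}\,e^J_j=3A^i_I-\frac{\partial\left(A^j_Je^J_j\right)}{\partial e^I_i}.
\label{euler}
\end{equation}
The second equation holds because covariance under dilations makes $A$ homogeneous of degree two in $e$. Conversely, the Jacobi identity says that $B$ is a closed two-form on the space of the $e^I_i$, and covariance makes its components homogeneous of degree one. It follows that $A^i_I=\frac13B^{ij}_{IJ}e^J_j$ is a potential for $B$. Every local deformation is thus realized by a shift.

As in Section \ref{s2}, we replace $H$ in Eq.~(\ref{action}) by $\hat H=H(e,\pi+A)$. The linear constraints remain the canonical generators of changes of coordinates and of frame. We call the shift {\it consistent} if the resulting constraints are first class for every closed slice.

The general shift is easy to write down. The matrix $A^i_Ie_{iJ}/\sqrt q$ is invariant under orientation preserving linear changes of the spatial coordinates. These act transitively on the $e^I_i$ with a given normal, so the matrix depends only on $u^I$. Its second index is orthogonal to $u$, and we can decompose it as
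\begin{equation}
A^i_Ie_{iJ}=2\sqrt q\left(Y_{IJ}+\beta_{IJ}-2u_I\epsilon_J\right).
\end{equation}
Here $Y_{IJ}$ is symmetric, $\beta_{IJ}$ is antisymmetric, and $Y$, $\beta$ and $\epsilon$ are functions of $u$ orthogonal to $u$. In terms of the bivector $\eta_{IJ}=\beta_{IJ}-u_I\epsilon_J+u_J\epsilon_I$, the shift is
\begin{equation}
\hat\pi^i_I=\pi^i_I+2\sqrt q\left[Y_{IJ}+\left(\delta_I^L-u_Iu^L\right)\eta_{LJ}\right]E^{iJ}.
\label{general}
\end{equation}
By Eq.~(\ref{pg}), its effect inside $H$ is
\begin{equation}
p^{ij}\to p^{ij}+\sqrt q\,Y^{ij},\qquad {\cal G}_{IJ}\to{\cal G}_{IJ}+4\sqrt q\,\eta_{IJ},
\end{equation}
where $Y^{ij}=Y^{IJ}E^i_IE^j_J$. The deformed Hamiltonian is then
\begin{equation}
\hat H=\frac{Q\left(p+\sqrt q\,Y\right)}{\sqrt q}-\sqrt q\,R+2\Lambda(u)\sqrt q
-\tfrac12\eta^{IJ}{\cal G}_{IJ}-\frac{{\cal G}_{IJ}{\cal G}^{IJ}}{16\sqrt q},\qquad
\Lambda(u)\equiv-\tfrac12\eta_{IJ}\eta^{IJ}.
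\label{hgen}
\end{equation}

First suppose that $Y=0$ and that $\Lambda(u)$ is a constant $\Lambda$. This is the case, in particular, for every constant bivector $\eta_{IJ}$. Then
\begin{equation}
\hat H=H+2\Lambda\sqrt q-\tfrac12\eta^{IJ}{\cal G}_{IJ}.
\end{equation}
The change of multiplier $\lambda^{IJ}\to\lambda^{IJ}+N\eta^{IJ}$ removes the last term. The deformed action becomes identical to the undeformed action with cosmological constant $\Lambda$, so the shift is consistent. The deformation is also nontrivial. In this case $A^j_Je^J_j=0$, and Eq.~(\ref{euler}) gives $B^{ij}_{IJ}e^J_j=3A^i_I$. The momenta therefore fail to commute whenever $\eta_{IJ}\neq0$.

We have shown that {\it for any constant bivector $\eta_{IJ}$, the space-time metrics that solve the deformed vacuum theory are exactly the solutions of}
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=0,\qquad \Lambda=-\tfrac12\eta_{IJ}\eta^{IJ}.
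\label{einstein}
\end{equation}
Although a bivector has been chosen, the theory retains its local Lorentz symmetry. The bivector only determines the rate at which the frames precess.

For a boost, $\eta_{01}=-\eta_{10}=\eta$, we get $\Lambda=\eta^2$. On the frame (\ref{frame}) we then have $A^i_I\delta e^I_i=4\eta V\delta\chi$, which is the shift (\ref{shift}). A rotation, $\eta_{23}=-\eta_{32}=\eta$, gives $\Lambda=-\eta^2$ and the anti-de Sitter black holes. Equation (\ref{einstein}) covers the static region of the metric (\ref{sds}), as well as the Kerr--de Sitter family and all inhomogeneous solutions, always with the same value of $\Lambda$. Matter that couples only to the metric can be added without changing the argument.

It remains to show that there are no other consistent deformations. Take a consistent shift, and evaluate the constraints on a three-torus with $e^I_i$ and $\pi^i_I$ constant and ${\cal G}_{IJ}=0$. The momentum constraint holds identically and $R=0$. The tensor $y^{ij}=p^{ij}/\sqrt q+Y^{ij}$ is restricted only by $\hat H=0$, which reads
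\begin{equation}
Q(y)=-2\Lambda(u).
\label{quadric}
\end{equation}
Let $\delta$ be a constant infinitesimal Lorentz transformation. It leaves $q_{ij}$ and $p^{ij}$ unchanged and preserves ${\cal G}_{IJ}=0$. Since the constraints are first class, $\delta\hat H$ must vanish on these data. By Eq.~(\ref{hgen}), this means
\begin{equation}
Q(y,\delta Y)+\delta\Lambda=0
\label{cond}
\end{equation}
for every solution $y$ of Eq.~(\ref{quadric}), where $Q(\cdot,\cdot)$ is the bilinear form of $Q$.

The form $Q$ has signature $(5,1)$, so Eq.~(\ref{quadric}) has nonzero solutions for every value of $\Lambda(u)$. The set of solutions is invariant under $O(5,1)$, which acts irreducibly, and therefore it spans the space of symmetric tensors. Applying Eq.~(\ref{cond}) to $y$ and to $-y$ gives $\delta\Lambda=0$ and $Q(y,\delta Y)=0$. As $Q$ is nondegenerate, $\delta Y^{ij}=0$.

The connected Lorentz group acts transitively on the normals $u^I$, and on the $e^I_i$ with a given metric. Hence $\Lambda(u)$ is constant and $Y^{ij}$ depends only on $q_{ij}$. At $q_{ij}=\delta_{ij}$ the tensor $Y^{ij}$ must be invariant under rotations, so covariance gives $Y^{ij}=c\,q^{ij}$ with $c$ constant. This part of the shift is $2c\,\partial\sqrt q/\partial e^I_i$. It is the canonical transformation generated by the total volume, which changes neither $B$ nor the linear constraints. Removing it brings us back to the case $Y=0$ solved above, for which $A^i_I=\frac13B^{ij}_{IJ}e^J_j$.

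We conclude that {\it a local shift of the momenta is consistent if and only if it has the form (\ref{general}) with $Y^{ij}=c\,q^{ij}$ and with $\eta_{IJ}(u)\eta^{IJ}(u)$ constant. In every such case the deformed theory is general relativity with $\Lambda=-\frac12\eta_{IJ}\eta^{IJ}$, and this value is determined by the bracket (\ref{B}) alone.}

\section{Conclusions}\label{s4}

We have shown that a deformation of the momenta can replace the cosmological constant exactly. For the black hole, the constant bracket (\ref{alg}) gives the Schwarzschild--de Sitter metric and its Wheeler--DeWitt equation with $\Lambda=\eta^2$. The temperature (\ref{temp}) is the one that removes the conical singularity, and the entropy (\ref{entropy}) holds for all masses up to the Nariai limit. The lowest order, mass dependent relation of \cite{cms} is thus replaced by an identity with a single constant. This requires a bracket different from the one used there, and we have proved that it is the only possible one in the KS model.

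In the full theory the same deformation gives Einstein's equations with $\Lambda=-\frac12\eta_{IJ}\eta^{IJ}$, for either sign of $\Lambda$ and with no restriction to late times, small parameters or symmetric metrics. Conversely, every consistent local deformation of the momenta is a cosmological constant. This is a counterpart, for the Poisson algebra, of the theorem of Hojman, Kucha\v r and Teitelboim \cite{hkt}, in which the algebra is fixed and the Hamiltonian is allowed to vary.

The result has definite limits. Like any deformation of this kind, it depends on the form of the undeformed Hamiltonian. We have used the one given by the Einstein--Cartan action. If the last term of Eq.~(\ref{ham}) were multiplied by a constant $\kappa$, the same proofs would give $\kappa\Lambda$ in place of $\Lambda$. Because the equivalence is exact, no observation of the metric can distinguish the deformation from a cosmological term, and we do not predict the value of $\eta$ or explain why it is small. Finally, the general result is classical, and as in the relation found in \cite{cms} the coordinates have been kept commutative. Deformations of the coordinates and the quantization of the full theory remain open.

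\end{document}
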